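\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}

\def\al{\alpha}
\def\w{\wedge}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\HH{\mathbb{H}}
\def\om{\omega}
\def\Om{\Omega}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Einstein metrics over hyperK\"ahler manifolds]{A short proof of Fowdar's theorem on Einstein metrics over hyperK\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Einstein metric, Quaternion-K\"ahler geometry, Obata connection}
\subjclass[2020]{53C25, 53C26, 53C55}

\begin{abstract}
Fowdar constructed K\"ahler-Einstein, Einstein and quaternion-K\"ahler metrics from torus bundles over a hyperK\"ahler manifold. We give a short, self-contained proof of his theorem. A single formula in quaternionic notation gives the Levi-Civita connection of all three metrics. The K\"ahler, quaternion-K\"ahler and hypercomplex properties are read off from it, and the Einstein equation reduces to two traces of a $2\times 2$ block matrix.
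\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many explicit Einstein metrics live on the total space of a bundle, those of Calabi \cite{Calabi} and Bryant-Salamon \cite{BS} being the classical instances. Building on examples of Gibbons-L\"u-Pope-Stelle \cite{GLPS}, Fowdar showed in \cite{Fowdar} that the K\"ahler forms of a hyperK\"ahler manifold give rise to three such metrics, one for each number of circles in the fibre. In this paper we prove his theorem by one elementary computation which covers the three metrics at once.\\

\noindent\textbf{Outline of paper.}
Let $(M^{4n},g_M)$, $n\geq1$, be hyperK\"ahler with K\"ahler forms $\sigma_1,\sigma_2,\sigma_3$. Whenever the class concerned lies in $H^2(M,2\pi\mathbb{Z})$, there is a circle bundle over $M$ with connection form $\al$, $\xi$ or $\eta$, where
\[
d\al=\sigma_1,\qquad d\xi=-\sigma_2,\qquad d\eta=-\sigma_3.
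\]
We write $M_\al$, $M_{\al,\xi}$ and $M_{\al,\xi,\eta}$ for the fibre products of the first one, two and three of these bundles. Each part of the theorem assumes only the existence of the bundle named in it.

\begin{Th}[{Fowdar \cite[Theorem 1.1]{Fowdar}}]\label{main}
On $P=\R_t\times M_\al$ the metric
\[
g_P=dt^2+4e^{4t}\al^2+e^{2t}g_M
\]
is K\"ahler-Einstein, with K\"ahler form $\om_P=2e^{2t}dt\w\al+e^{2t}\sigma_1$. On $L=\R_t\times M_{\al,\xi}$ the metric
\[
g_L=dt^2+4e^{4t}(\al^2+\xi^2)+e^{2t}g_M
\]
is Einstein. On $N=\R_t\times M_{\al,\xi,\eta}$ the metric
\[
g_N=dt^2+4e^{4t}(\al^2+\xi^2+\eta^2)+e^{2t}g_M
\]
is quaternion-K\"ahler and Einstein, with $4$-form $\Om_N=\frac12\sum_a\om_a\w\om_a$, where
\begin{equation}\label{omegas}
\begin{cases}
\om_1=e^{2t}\sigma_1+2e^{2t}dt\w\al+4e^{4t}\xi\w\eta,\\
\om_2=e^{2t}\sigma_2+2e^{2t}\xi\w dt+4e^{4t}\al\w\eta,\\
\om_3=e^{2t}\sigma_3+2e^{2t}\eta\w dt+4e^{4t}\xi\w\al.
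\end{cases}
\end{equation}
The endomorphisms $I_a$ given by $g_N(I_a\cdot,\cdot)=\om_a$ form a hypercomplex structure on $N$. The Einstein constants are $-4(n+1)$, $-4(n+2)$ and $-4(n+3)$ respectively, so the scalar curvatures are negative. Each metric is complete if and only if $g_M$ is complete.
\end{Th}

The proof in \cite{Fowdar} takes these assertions separately. For $g_N$ it relies on Swann's criterion \cite{Swann}, which has an extra condition in dimension $8$, and on the theorem that quaternion-K\"ahler metrics are Einstein. For $g_P$ and $g_L$ it relies on a system of second order ODEs expressing the Einstein condition, stated there without derivation. Integrability is obtained from closed complex volume forms, by way of a second theorem on $\mathbb{T}^4$ bundles. Parts of the result also follow from other general theories. The metric $g_N$ is a case of the construction of de Andr\'es et al.\ \cite[Corollary 4.10]{AFISUV} for quaternionic contact Einstein manifolds, see also \cite[Section 6]{IMV}, and $g_P$ is one of the Einstein extensions of Alekseevsky-Nikolayevsky \cite{AN}.

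We need none of these tools. We collect $dt$ and the connection forms into a quaternion-valued $1$-form $\theta$, and write down a torsion-free connection $\nabla^0$ directly from $d\theta$. In all three cases the Levi-Civita connection is then
\[
\nabla_uv=\nabla^0_uv+\theta(u)v+\theta(v)u.
\]
On $N$ the connection $\nabla^0$ is $\HH$-linear, so $N$ is hypercomplex. The last term is also $\HH$-linear in $v$ and the middle one is multiplication by a quaternion, so $N$ is quaternion-K\"ahler. With $\C$ in place of $\HH$ the same line shows that $P$ is K\"ahler. The Ricci tensor is found by a single calculation in which the number of circles is a parameter.

The ingredients have well-known sources. On $N$, $\nabla^0$ is the Obata connection \cite{Obata}, and $\theta(u)v+\theta(v)u$ is the usual change of quaternionic connection by the $1$-form $dt$, cf.\ \cite{AM}. Quaternion-K\"ahler manifolds with a compatible hypercomplex structure were studied by Alexandrov \cite{Alexandrov}. For flat $M$, formula \eqref{S} below is, up to scale, the Levi-Civita connection of a Damek-Ricci space \cite{BTV}. Computing curvature from a parallel difference tensor is the method of Ambrose-Singer \cite{AS} and Tricerri-Vanhecke \cite{TV}. Our contribution is to combine these into a direct proof for arbitrary $M$; no result of these works is assumed.

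Section \ref{prelim} lists the textbook facts that we use and proves a formula for the Ricci tensor. Theorem \ref{main} is proved in Section \ref{proof}.

\section{Preliminaries}\label{prelim}

\subsection{Hermitian and quaternionic structures}
Our reference is \cite{Besse}. Let $i_0=1,i_1,i_2,i_3$ be the standard basis of $\HH$, and write $q=q_0+\vec q$ for the real and imaginary parts of a quaternion. The complex structures $J_a$ of $M$ are parallel for the Levi-Civita connection $\nabla^M$, and satisfy $J_1J_2=J_3$ and $\sigma_a=g_M(J_a\cdot,\cdot)$. Setting $i_aX=J_aX$ makes $TM$ a bundle of left $\HH$-modules. Multiplication by $q$ has adjoint $\bar q$ and trace $4nq_0$, and $|qX|=|q||X|$. Recall that $g_M$ is Ricci-flat.

An almost complex structure which is parallel for a torsion-free connection has vanishing Nijenhuis tensor, and so is integrable. An almost quaternion Hermitian manifold of dimension at least $8$ is quaternion-K\"ahler if its $4$-form is parallel; following \cite{Fowdar} we also require non-zero scalar curvature.

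Finally, by the Hopf-Rinow theorem, a Riemannian manifold is complete if and only if every smooth curve of finite length defined on $[0,1)$ stays in a compact set.

\subsection{Ricci curvature}
For any connection on a tangent bundle we put $R(u,v)=[\nabla_u,\nabla_v]-\nabla_{[u,v]}$ and $\Ric(v,v)=\tr(u\mapsto R(u,v)v)$.

\begin{Lemma}\label{ricci}
Let $D$ be a connection and let $S$ be a $D$-parallel tensor such that $\nabla_uv=D_uv+S_uv$ is torsion-free. Define $F_v$ by $F_vu=S_uv$. Then
\[
\Ric^\nabla(v,v)=\Ric^D(v,v)+\tr F_{S_vv}-\tr(F_v^2).
\]
\end{Lemma}

\begin{proof}
The hypotheses say that $[D_u,S_v]=S_{D_uv}$ and $D_uv-D_vu-[u,v]=S_vu-S_uv$. Hence
\begin{equation}\label{curv}
R^\nabla(u,v)=R^D(u,v)+[S_u,S_v]+S_{S_vu-S_uv}.
\end{equation}
Applied to $v$, this reads
\[
R^\nabla(u,v)v=R^D(u,v)v+\big(F_{S_vv}-S_vF_v+F_vS_v-F_v^2\big)u.
\]
Now take the trace in $u$; the commutator contributes nothing.
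\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

For $k=1,2,3$ let $(W,g)$ denote $(P,g_P)$, $(L,g_L)$, $(N,g_N)$ respectively, and let $\pi:W\to M$ be the projection. Put $(\al_1,\al_2,\al_3)=(\al,-\xi,-\eta)$, so that $d\al_a=\sigma_a$. Let $V\subset\HH$ be the real span of $i_0,\dots,i_k$ and define the $V$-valued $1$-form
\[
\theta=\sum_{a=0}^k\theta_ai_a:=dt+2e^{2t}\sum_{a=1}^k\al_ai_a,
\qquad\text{so that}\qquad
d\theta=2\,dt\w\theta+2e^{2t}\sum_{a=1}^k\sigma_ai_a.
\]
We identify $TW$ with $\pi^*TM\oplus V$ by the isometry $u\mapsto(e^t\pi_*u,\theta(u))$, and always write
\[
u=(X,p),\qquad v=(Y,q).
\]
Quaternions act on $\pi^*TM\oplus\HH$ by left multiplication on both summands. For $X,Y\in T_xM$ set
\begin{equation}\label{h}
h(X,Y):=\langle X,Y\rangle+\sum_{a=1}^k\sigma_a(X,Y)i_a\in V,
\quad\text{i.e.}\quad
\langle h(X,Y),q\rangle=\langle qX,Y\rangle\ \ \text{for } q\in V.
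\end{equation}
Let $D$ be the metric connection on $TW$ given by $\pi^*\nabla^M$ on $\pi^*TM$ and the trivial connection on $V$.

\begin{Prop}\label{connections}
The connection
\begin{equation}\label{obata}
\nabla^0_uv:=D_uv-\big(p_0Y,\ 2p_0q+h(X,Y)\big)
\end{equation}
is torsion-free, and the Levi-Civita connection of $g$ is
\begin{equation}\label{LC}
\nabla_uv=\nabla^0_uv+pv+qu.
\end{equation}
\end{Prop}

\begin{proof}
As $\nabla^M$ is torsion-free, the torsion of $D$ is
\[
\big(dt(u)Y-dt(v)X,\ d\theta(u,v)\big)=\big(p_0Y-q_0X,\ 2p_0q-2q_0p+h(X,Y)-h(Y,X)\big).
\]
This is the alternation of the term subtracted in \eqref{obata}, so $\nabla^0$ is torsion-free. Since $pq+qp=2p_0q+2q_0\vec p-2\langle\vec p,q\rangle$ lies in $V$, the vector $pv+qu$ lies in $TW$. It is symmetric in $u$ and $v$, so \eqref{LC} defines a torsion-free connection. Explicitly, $\nabla=D+S$ with
\begin{equation}\label{S}
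S_uv=\big(qX+\vec p\,Y,\ \ 2q_0\vec p-2\langle\vec p,q\rangle-h(X,Y)\big).
\end{equation}
In $\langle S_uv,v\rangle$ the term $\langle\vec p\,Y,Y\rangle$ is zero, the terms $\pm2q_0\langle\vec p,q\rangle$ cancel, and $\langle qX,Y\rangle$ cancels $\langle h(X,Y),q\rangle$ by \eqref{h}. Thus $S_u$ is skew-symmetric and $\nabla$ is metric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{The complex and quaternionic structures.} Let $k=1$ or $3$, so that $V$ is the algebra $\C$ or $\HH$ and acts on $TW$. On $N$, multiplication by $i_a$ has fundamental form
\[
e^{2t}\sigma_a+\theta_0\w\theta_a+\theta_b\w\theta_c,\qquad (a,b,c)\text{ a cyclic permutation of }(1,2,3),
\]
which is the form $\om_a$ of \eqref{omegas}. So $I_a$ is multiplication by $i_a$. On $P$, multiplication by $i_1$ has fundamental form $e^{2t}\sigma_1+\theta_0\w\theta_1=\om_P$, and we call it $I_1$ as well.

By \eqref{h}, $h(X,\cdot)$ is the adjoint of the $V$-linear map $q\mapsto qX$, and is therefore $V$-linear. As $DI_a=0$ and $p_0$ is real, \eqref{obata} gives $\nabla^0I_a=0$. Hence the $I_a$ are integrable, and $N$ is hypercomplex. In \eqref{LC} the term $qu$ is $V$-linear in $v$ too, so
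\[
(\nabla_uI_a)v=[p,i_a]\,v.
\]
On $P$ the commutator vanishes, so $g_P$ is K\"ahler. On $N$ the map $[p,\cdot\,]$ is a skew-symmetric endomorphism of $\im\HH$. Thus $\nabla_u\om_a=\sum_bA_{ab}\om_b$ with $A$ skew-symmetric, and $\nabla_u\Om_N=\sum_{a,b}A_{ab}\,\om_a\w\om_b=0$.

\smallskip
\emph{The Einstein equation.} Let $k$ be arbitrary. The tensor \eqref{S} is built from $g_M$ and the $J_a$ with constant coefficients, so $DS=0$ and Lemma \ref{ricci} applies. We have $R^D(u,v)v=(e^{-2t}R^M(X,Y)Y,0)$, so $\Ric^D(v,v)=e^{-2t}\Ric^M(Y,Y)=0$.

The map $F_v:u\mapsto S_uv$ kills $\partial_t=(0,1)$. The traces of $F_v$ and $F_v^2$ can therefore be computed on the quotient $TW/\R\partial_t=\pi^*TM\oplus\im V$. There \eqref{S} gives
\[
F_v=\begin{pmatrix}q&C\\ C^*&2q_0\end{pmatrix},
\qquad C\vec p=\vec p\,Y,\qquad C^*X=\sum_{a=1}^k\langle X,i_aY\rangle i_a=-\im h(X,Y).
\]
Since $\dim\im V=k$ and $C^*C=|Y|^2\,\mathrm{id}$, we find
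\[
\tr F_v=(4n+2k)\,dt(v),\qquad
\tr(F_v^2)=4n(q_0^2-|\vec q\,|^2)+2k|Y|^2+4kq_0^2.
\]
Also $dt(S_vv)=-2|\vec q\,|^2-|Y|^2$ by \eqref{S}. Lemma \ref{ricci} now yields
\begin{align*}
\Ric(v,v)&=-(4n+2k)(2|\vec q\,|^2+|Y|^2)-4n(q_0^2-|\vec q\,|^2)-2k|Y|^2-4kq_0^2\\
&=-4(n+k)(|Y|^2+q_0^2+|\vec q\,|^2).
\end{align*}
The Ricci tensor is symmetric, so $\Ric=-4(n+k)\,g$. Together with $\nabla\Om_N=0$, this also shows that $g_N$ is quaternion-K\"ahler.

\smallskip
\emph{Completeness.} Suppose that $g_M$ is complete and let $c$ be a curve of finite length in $W$. As $|dt|=1$, we have $|t|\leq t_1$ along $c$ for some $t_1$. Then $|\pi_*\dot c|\leq e^{t_1}|\dot c|$, so $\pi\circ c$ has finite length and stays in a compact set $K$. Hence $c$ stays in $\pi^{-1}(K)\cap\{|t|\leq t_1\}$, which is compact because the torus is. Conversely, suppose that $g$ is complete. A curve of finite length in $M$ has a horizontal lift of the same length to the principal bundle $\{t=0\}$. The lift stays in a compact set, and hence so does the curve.
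\end{proof}

\begin{Rem}
Equation \eqref{curv} gives the full curvature tensor of $g$. It is the sum of a $D$-parallel tensor, which has constant norm, and of $R^D$, which has norm $e^{-2t}|R^M|$. So if $M$ is not flat then the curvature is unbounded as $t\to-\infty$. This proves the observation made in \cite{Fowdar} that the metrics are not homogeneous in that case.
\end{Rem}

\end{document}
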